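\documentclass[12pt,a4paper]{article}

\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{Impulse control of many processes, expected suprema and Whittle's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ copies of a Markov process on an arbitrary state space, a prescribed fraction of which must be restarted in every period. Writing the reward as an expected supremum of a function $f$, we restart the copies with the largest values of $f$. This is Whittle's index rule. We prove that it is asymptotically optimal under mixing conditions on a single copy, without the customary hypothesis of a global attractor. The loss per period, summed over all copies, is $O(\sqrt N)$. It stays bounded as $N\to\infty$ under a density condition, which holds for a wide class of L\'evy processes and rewards in any dimension. The proof rests on a coupling inequality for restarts from the top of a ranking.
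\end{abstract}

\section{Introduction}

In many impulse control problems the only available action is a restart: a forest stand is cut and replanted, a machine is replaced, a stored copy of a file is refreshed. The standard example is the stochastic Faustmann problem. \citet{CS} solve it for strong Markov processes on the line by representing the reward as an expected supremum of a function $f$. Under conditions on the shape of $f$, it is optimal to intervene when $f$ rises to a certain constant. The method originates in optimal stopping, see \citet{CST}, and was carried over to long-run averages by \citet{CSo}. This line of work looks for explicit rules for general processes, and it has found them for one process at a time.

A forest, however, consists of many stands, which share a crew and supply the same mill. If $M$ out of $N$ stands are to be cut in each season, the problem becomes $N$-dimensional. It is an instance of the restless bandit problem of \citet{Wh}. Whittle proposed to rank the stands by an index computed from a single stand, and conjectured that this rule is asymptotically optimal as $N\to\infty$ with $M/N$ fixed. \citet{WW} showed that the conjecture is false for general bandits. They proved it for finite state spaces under the hypothesis that the mean-field dynamics has a global attractor. This hypothesis is retained by \citet{Ve} and by \citet{GGY}, who obtain exponential rates. It concerns a nonlinear dynamical system and is hard to verify; see \citet{NM} and \citet{FMN} for recent accounts. \citet{H23,H24} avoid it on finite state spaces, but do so by replacing the index rule with other policies.

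Bandits whose active action is a restart are among the main applications of the index, see \citet{GMA} and \citet{ABS}. They are known to be indexable, see \citet{AM}. Convergence of the mean-field dynamics has been shown in particular models, notably by \citet{KAM} for the age of information with two classes of users. We know of no result that covers general underlying processes.

The aim of this paper is to prove Whittle's conjecture for such restart problems with identical stands. The state space, the dynamics and the reward are general, and we assume no monotonicity. In the main model each stand is destroyed, say by fire, with probability $1-\beta$ per season. As observed by \citet{Re}, this risk acts on a single stand like a discount factor $\beta$. Let $T$ be an independent geometric time with $\Pro(T\ge n)=\beta^n$, and write the reward as
\begin{equation}\label{eq:rep}
g(x)=\E_x\Big(\max_{0\le n\le T}f(X_n)\Big).
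\end{equation}
The rule is to \emph{cut the $M$ stands with the largest values of $f$}. The long-run reward of the forest is of order $N$ per season. Theorem \ref{thm:main} shows that, from every initial state, the rule falls short of the optimum by at most
\begin{itemize}
\item $C\sqrt N$ in general,
\item a constant independent of $N$, if the equilibrium law of $f$ has a density bounded away from zero near the critical level,
\item $Ce^{-cN}$, if the critical quantile lies strictly inside an atom of that law.
\end{itemize}
For bounded rewards the constants are explicit and involve no dimension. The second case covers L\'evy processes in $\R^d$ with a positive continuous density and smooth rewards of polynomial growth, subject to a moment condition. Theorem \ref{thm:nofire} treats forests without destruction. In particular, it gives the conjecture for every finite irreducible chain with positive diagonal.

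Two facts drive the proof. The number of stands that arrive at the base state through harvesting is the same in every season, and removing the top of a ranking preserves inclusion between configurations. Together they imply that the rule never amplifies a discrepancy between two forests. This is a particle version of the principle of \citet{CT} that order-preserving conservative maps are nonexpansive in $L^1$. We compare the forest with a system of independent stands. \citet{H23} simulate such a system as part of their policy; here it appears only in the proof.

Decisions are taken at discrete times throughout, and the stands must be statistically identical. We show by an example that one common ranking can fail for three types of stands, and that dividing the quota among the types is a remedy.

Section \ref{sec:prel} recalls the representation \eqref{eq:rep} and states the problem with a verification theorem. In Section \ref{sec:main} we identify the index, construct the coupling and prove the two theorems. Section \ref{sec:ex} contains the examples.

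\section{Preliminaries}\label{sec:prel}

\subsection{Markov chains and expected suprema}

Let $X=(X_n)_{n\ge0}$ be a Markov chain with kernel $P$ on a standard Borel space $E$, for example a Hunt process observed at integer times. We fix a base state $x_0\in E$, a probability measure $\varphi$ on $E$, a measurable reward $g:E\to\R$ and a number $\beta\in(0,1)$. The time $T$ is as in the introduction. Until Subsection \ref{subsec:nofire} we work under the following integrability condition. For bounded $g$ it holds with a constant $V$.

\begin{assumption}\label{ass:V}
There are a finite measurable function $V\ge1+g^2$ and a number $\beta'<1$ such that $\beta PV\le\beta'V$ and $\varphi(V)<\infty$.
\end{assumption}

For $c\in\R$ put
\[
v_c(x)=\sup_\tau\E_x\big(\beta^\tau(g(X_\tau)+c)\big),\qquad a_c=g+c-\beta Pv_c,
\]
where the reward is zero on $\{\tau=\infty\}$. Let $\mathcal B$ be the space of measurable functions $v$ with $\sup|v|/\sqrt V<\infty$. Since $\beta P\sqrt V\le\sqrt{\beta\beta'}\sqrt V$, the map $v\mapsto\max(g+c,\beta Pv)$ is a contraction of $\mathcal B$. By standard stopping theory, $v_c$ is its fixed point and the first entrance into $\{a_c\ge0\}$ is optimal.

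The next lemma is known in substance: $f$ is a version of the index of \citet{Gi}, and the representation is that of \citet{BE}, see also \citet{BF}. We include the short proof because we need the estimate in (i).

\begin{lemma}\label{lem:rep}
There is exactly one $f\in\mathcal B$ that satisfies \eqref{eq:rep} for all $x$. For all $c$ and $x$,
\begin{enumerate}[(i)]
\item $a_c(x)$ has the sign of $f(x)+c$, and
\[(1-\beta)|f(x)+c|\le|a_c(x)|\le|f(x)+c|;\]
\item $v_c(x)=\E_x\big(\max_{0\le n\le T}(f(X_n)+c)^+\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $c\mapsto v_c(x)$ is convex, non-decreasing and $1$-Lipschitz. Hence the difference quotients of $c\mapsto a_c(x)$ lie in $[1-\beta,1]$. Define $-f(x)$ as the zero of this function. Then (i) holds. The function $f$ is measurable because $\{f>-c\}=\{a_c>0\}$, and $f\in\mathcal B$ by (i) with $c=0$.

The time $\tau_c=\inf\{n:f(X_n)\ge-c\}$ is optimal for $v_c$. Therefore
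\[\E_x\beta^{\tau_c}=\Pro_x\Big(\max_{0\le n\le T}f(X_n)\ge-c\Big)\]
is a subgradient of $c\mapsto v_c(x)$. As $0\le v_c\le\sum_n\beta^nP^n(g+c)^+\to0$ for $c\to-\infty$, integration gives (ii). For $c=-f(x)$ we have $v_c(x)=g(x)+c$, and (ii) becomes \eqref{eq:rep}.

Let $\tilde f\in\mathcal B$ also satisfy \eqref{eq:rep}, and define $\tilde v_c\in\mathcal B$ by the formula in (ii) with $\tilde f$. Then $\tilde v_c\ge\beta P\tilde v_c$, with equality where $\tilde f+c\le0$. Also $\tilde v_c\ge g+c$, with equality where $\tilde f+c\ge0$. So $\tilde v_c=v_c$, and $a_c(x)=0$ for $c=-\tilde f(x)$. Thus $\tilde f=f$.
\end{proof}

\subsection{The impulse control problem}

There are $N$ stands, with states $X^1_t,\dots,X^N_t$ in season $t=0,1,\dots$. The initial states are arbitrary. Fix an integer $M$ with $0<M<N$ and write $\alpha=M/N$. A strategy $S$ selects in each season a set $H_t$ of exactly $M$ stands, using the past and independent randomization. These stands yield $g(X^i_t)$ and are moved to $x_0$. Afterwards all stands make independent transitions with the kernel
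\[
Q(y,\cdot)=\beta P(y,\cdot)+(1-\beta)\varphi .
\]
We say that a stand is destroyed when the second term is used. Note that every kernel satisfying Doeblin's minorization in one step can be written in this form. The objective is to maximize
\begin{equation}\label{eq:ICP}\tag{ICP}
J^S=\liminf_{n\to\infty}\frac1n\sum_{t<n}\E^S\Big(\sum_{i\in H_t}g(X^i_t)\Big).
\end{equation}
A bounded running reward $k$, collected after the harvest, can be included by replacing $g$ with $g+R(x_0)-R$, where $R=\sum_n\beta^nP^nk$. This changes $J^S$ only by a constant.

Under any strategy, $\E V(X^i_{t+1})\le\beta'\E V(X^i_t)+V(x_0)+\varphi(V)$. Consequently
\begin{equation}\label{eq:moment}
\limsup_{t\to\infty}\E V(X^i_t)\le\frac{V(x_0)+\varphi(V)}{1-\beta'}.
\end{equation}
Our verification theorem is Whittle's Lagrangian bound, written as an identity. Put
\[
\lambda(c)=\beta Pv_c(x_0)-c,\qquad \rho(c)=(1-\beta)\varphi(v_c).
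\]

\begin{thm}\label{thm:ver}
For every $c\in\R$ and every strategy $S$,
\[
J^S=N\rho(c)+M\lambda(c)-\limsup_{n\to\infty}\frac1n\sum_{t<n}\E^SL_t,
\]
where
\[
L_t=\sum_{i\notin H_t}a_c^+(X^i_t)+\sum_{i\in H_t}a_c^-(X^i_t)\ge0 .
\]
\end{thm}

\begin{proof}
The equation $v_c=\max(g+c,\beta Pv_c)$ gives
\begin{equation}\label{eq:bellman}
\begin{aligned}
g-\lambda(c)+Qv_c(x_0)&=\rho(c)+v_c-a_c^-,\\
Qv_c&=\rho(c)+v_c-a_c^+.
\end{aligned}
\end{equation}
Apply the first line to the stands in $H_t$ and the second to the others. Take expectations and sum over $i$ and $t<n$. The terms $\E v_c(X^i_t)$ telescope, and they are bounded in $t$ by \eqref{eq:moment}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The index and the equilibrium of one stand}

Suppose that a single stand may be harvested freely at a price $\lambda$ per harvest. Whittle's index $W(x)$ is the price below which harvesting in state $x$ is optimal, and above which it is not.

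To break ties, we give every stand in every season an independent mark, uniform on $(0,1)$. Stands are ranked by $f$ first and by the mark second. For $w\in\R$ and $q\in[0,1]$ let
\[
A_{w,q}=\{(x,u):f(x)>w,\text{ or }f(x)=w\text{ and }u>q\}.
\]
The \emph{threshold rule} $A_{w,q}$ harvests a single stand whenever its state and mark lie in this set. Because of destruction, the state of such a stand has a unique stationary law.

\begin{proposition}\label{prop:index}
\begin{enumerate}[(i)]
\item Whittle's index exists and is a strictly increasing function of $f(x)$, namely
\[
W(x)=f(x)+\E_{x_0}\Big(\max_{1\le n\le T}\big(f(X_n)-f(x)\big)^+\Big),
\]
where an empty maximum is zero.
\item For every $\alpha\in(0,1)$ there is a threshold rule whose stationary probability of a harvest equals $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:bellman}, the pair $(\rho(c),v_c)$ solves the average reward optimality equation for the price $\lambda(c)$, and harvesting is optimal exactly where $f+c\ge0$. The difference quotients of $\lambda$ lie in $[-1,-(1-\beta)]$, so $\lambda$ is a decreasing bijection of $\R$. Hence $W(x)=\lambda(-f(x))$, and Lemma \ref{lem:rep}(ii) gives the formula.

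For (ii), let $\tau$ and $\tau^+$ be the first times $n\ge0$ and $n\ge1$ at which the marked chain $X$ is in $A_{w,q}$. Put $m=\E_\varphi\beta^\tau$ and $m_0=\E_{x_0}\beta^{\tau^+}\le\beta$, and let $\alpha(w,q)$ be the stationary probability of a harvest. Decomposing according to the most recent destruction or harvest gives
\[
\alpha(w,q)=(1-\beta)m+\alpha(w,q)m_0,\qquad\text{so}\qquad\alpha(w,q)=\frac{(1-\beta)m}{1-m_0}.
\]
This is continuous in $q$. For $q=1$, the numbers $m$ and $m_0$ are the probabilities that the maximum of $f(X_n)$ over $0\le n\le T$, respectively $1\le n\le T$, exceeds $w$. For $q=0$ they are the probabilities that it is at least $w$. Thus $w\mapsto\alpha(w,1)$ decreases from $1$ to $0$ and is right-continuous with left limits $\alpha(w,0)$. Choose $w$ with $\alpha(w,1)\le\alpha\le\alpha(w,0)$, and then $q$ by the intermediate value theorem.
\end{proof}

For the price zero, the constant $c$ solves $c=\beta Pv_c(x_0)$. This is the discrete-time form of the equation for the optimal threshold in \citet{CS}.

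\begin{notation}\label{not:A}
We fix a rule $A=A_{w,q}$ as in Proposition \ref{prop:index}(ii), with stationary law $\mu$ on $E$, and write
\[
F(y)=\mu(f>y),\qquad \ov J=N\rho(-w)+M\lambda(-w).
\]
Then $\mu(f>w)\le\alpha\le\mu(f\ge w)$. The \emph{index strategy} $S^*$ harvests the $M$ highest ranked stands in every season.
\end{notation}

By Proposition \ref{prop:index}(i), $S^*$ is Whittle's rule. It does not require knowledge of $w$, $q$ or $\mu$.

\subsection{The coupling}\label{subsec:coupling}

We call the forest controlled by $S^*$ the \emph{real} forest. The \emph{ideal} forest consists of $N$ independent stationary stands, each of which follows the rule $A$. The number $Z_t$ of ideal stands harvested in season $t$ is binomial with mean $M$. Put $\xi_t=|Z_t-M|$.

We construct both forests together with a partial matching between real and ideal stands, such that matched stands have the same state and mark. Initially no stand is matched. Each season has two steps.

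\emph{Harvest.} A matched pair stays matched if neither member is harvested, and is dissolved otherwise. All harvested stands are now at $x_0$. We form $\min(M,Z_t)$ new pairs, each of a harvested real stand and a harvested ideal stand. No other pairs are formed.

\emph{Growth.} Matched stands make the same transition and receive the same mark. Each unmatched real stand is assigned to a different unmatched ideal stand, and the two are either both destroyed or both spared. If destroyed, they receive the same new state and mark and become matched. If spared, they move independently according to $P$, receive independent marks and remain unmatched. Different pairs use independent randomness.

Given the joint past, the stands of either forest make independent transitions with kernel $Q$. So both forests have the required laws.

Let $D_t$ and $D_t'$ be the numbers of unmatched real stands before and after the harvest in season $t$. Among the stands that are unmatched before this harvest, let $h_t$ real ones and $k_t$ ideal ones be harvested.

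\begin{lemma}\label{lem:key}
Almost surely, $D_t'\le D_t+\xi_t-\min(h_t,k_t)$.
\end{lemma}

\begin{proof}
Within a forest the marks are a.s.\ distinct, and both forests harvest from the top of the same ranking. Among the matched pairs, the real forest therefore harvests the highest $M-h_t$, and the ideal forest harvests the highest $Z_t-k_t$. One of these two sets of pairs contains the other. Hence exactly $\max(M-h_t,Z_t-k_t)$ pairs are dissolved, while $\min(M,Z_t)$ are formed. Finally,
\[
\max(M-h_t,Z_t-k_t)-\min(M,Z_t)\le|Z_t-M|-\min(h_t,k_t).\qedhere
\]
\end{proof}

The following estimate takes the place of the global attractor hypothesis. Write $n_t(B)$ for the number of real stands whose state is in $B\subseteq E$ before the harvest in season $t$.

\begin{proposition}\label{prop:conc}
For all initial states, all $t\ge0$, all measurable $B$, all $z\ge0$ and either sign,
\[
\Pro\Big(\pm\big(n_t(B)-N\mu(B)\big)\ge\beta^tN+z\Big)\le2\exp\Big(-\frac{(1-\beta)^2z^2}{2N}\Big).
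\]
\end{proposition}

\begin{proof}
Given the past and the harvest in season $t$, the number $D_{t+1}$ is binomial with parameters $D'_t\le N$ and $\beta$. Write $D_{t+1}=\beta D_t'+\epsilon_t$. Lemma \ref{lem:key} yields
\[
D_t\le\beta^tN+\sum_{s<t}\beta^{t-1-s}(\beta\xi_s+\epsilon_s).
\]
Let $n_t^*(B)$ be the corresponding count in the ideal forest, and put $\chi=\pm(n_t^*(B)-N\mu(B))$. Since $|n_t(B)-n_t^*(B)|\le D_t$,
\[
\pm\big(n_t(B)-N\mu(B)\big)-\beta^tN\le Y:=\chi+\sum_{s<t}\beta^{t-1-s}(\beta\xi_s+\epsilon_s).
\]
By the lemma of \citet{Ho}, a centred sum $\Sigma$ of at most $N$ independent indicators satisfies $\E e^{\theta\Sigma}\le e^{\theta^2N/8}$ for all real $\theta$. So each of the variables $\zeta=\chi,\xi_s,\epsilon_s$ satisfies $\E e^{\theta\zeta}\le2e^{\theta^2N/8}$ for $\theta\ge0$.

Their coefficients in $Y$ are nonnegative and add up to at most
\[\Lambda=1+\frac{1+\beta}{1-\beta}=\frac2{1-\beta}.\]
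Convexity of the exponential, which requires no independence between these variables, gives $\E e^{\theta Y/\Lambda}\le2e^{\theta^2N/8}$. Now apply Markov's inequality with $\theta=4z/(\Lambda N)$.
\end{proof}

\subsection{Asymptotic optimality of the index strategy}

In asymptotic statements, $\alpha$ is fixed and $N$ runs through the integers with $\alpha N\in\N$. The constants $C,c>0$ depend neither on $N$ nor on the initial states.

\begin{thm}\label{thm:main}
Let Assumption \ref{ass:V} hold. Every strategy satisfies $J^S\le\ov J$. The loss $\Delta_N=\ov J-J^{S^*}$ of the index strategy obeys the following bounds.
\begin{enumerate}[(i)]
\item $\Delta_N\le C\sqrt N$.
\item If $|F(y)-\alpha|\ge\kappa|y-w|$ for some $\kappa>0$ and all $y$ near $w$, then $\Delta_N\le C$.
\item If $\mu(f>w)<\alpha<\mu(f\ge w)$, then $\Delta_N\le Ce^{-cN}$.
\end{enumerate}
If $g$ is bounded, then so is $f$, and for all $0<M<N$
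\begin{equation}\label{eq:explicit}
\Delta_N\le\frac{\sqrt{2\pi N}}{1-\beta}\int_{\inf f}^{\sup f}\exp\Big(-\frac{(1-\beta)^2N}{2}\,(F(y)-\alpha)^2\Big)\,dy .
\end{equation}
In particular, $\Delta_N\le2\pi/(\kappa(1-\beta)^2)$ if the inequality in (ii) holds throughout this range of integration.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:ver} with $c=-w$. It gives $J^S\le\ov J$ for all $S$, and $\Delta_N\le\limsup_t\E L_t$ for the index strategy. Let $K_t(y)=n_t(\{f>y\})$. Under $S^*$, exactly $(K_t(y)-M)^+$ stands with $f>y$ are left standing, and exactly $(M-K_t(y))^+$ stands with $f\le y$ are harvested. By Lemma \ref{lem:rep}(i),
\begin{align}
L_t&\le\sum_{i\notin H_t}(f(X^i_t)-w)^++\sum_{i\in H_t}(f(X^i_t)-w)^-\notag\\
&=\int_w^\infty(K_t(y)-M)^+dy+\int_{-\infty}^w(M-K_t(y))^+dy.\label{eq:layer}
\end{align}
Denote the expectation of the integrand by $\psi_t(y)$, and put $\gamma=(1-\beta)^2/2$. We have $F(y)\le\alpha$ for $y>w$ and $F(y)\ge\alpha$ for $y<w$. In both cases Proposition \ref{prop:conc} gives, with $b=N|F(y)-\alpha|$,
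\begin{equation}\label{eq:psi}
\psi_t(y)\le\beta^tN+2\int_b^\infty e^{-\gamma z^2/N}dz\le\beta^tN+\frac{\sqrt{2\pi N}}{1-\beta}\,e^{-\gamma N(F(y)-\alpha)^2}.
\end{equation}
If $g$ is bounded, Lemma \ref{lem:rep} with constant $V$ shows that $f$ is bounded. The integrand in \eqref{eq:layer} then vanishes outside $[\inf f,\sup f]$, and \eqref{eq:explicit} follows. The last assertion of the theorem is obtained by evaluating a Gaussian integral.

In general, for $|y|>|w|$ the integrand is at most the number of stands with $|f|\ge|y|$. Since $f^2\le CV$,
\[
\psi_t(y)\le\frac C{y^2}\sum_{i=1}^N\E V(X^i_t).
\]
By \eqref{eq:moment}, the functions $\psi_t\le N$ thus have a common integrable majorant, and $\limsup_t\psi_t(y)\le CN/y^2$ for $|y|>|w|$. Choose $R>|w|$ such that $|F(y)-\alpha|\ge\min(\alpha,1-\alpha)/2$ for $|y|\ge R$. For such $y$ we combine the last bound with \eqref{eq:psi}, using $\min(u,v)\le u^{1/4}v^{3/4}$, and obtain
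\[\limsup_t\psi_t(y)\le Ce^{-cN}|y|^{-3/2}.\]
The reverse Fatou lemma now gives
\[
\Delta_N\le\frac{\sqrt{2\pi N}}{1-\beta}\int_{-R}^Re^{-\gamma N(F(y)-\alpha)^2}dy+Ce^{-cN}.
\]
This implies (i). In case (ii), monotonicity of $F$ extends the assumed inequality to $[-R,R]$ with a smaller $\kappa$, so the integral is $O(N^{-1/2})$. In case (iii), $|F(y)-\alpha|$ is bounded away from zero for $y\ne w$.
\end{proof}

\begin{remark}
Suppose that the equilibrium price $\lambda(-w)$ is nonnegative. The proof of Theorem \ref{thm:ver} then shows that $\ov J$ also bounds all strategies that harvest \emph{at most} $M$ stands per season. So Theorem \ref{thm:main} applies to that problem as well.
\end{remark}

\subsection{Forests without destruction}\label{subsec:nofire}

Now let $\beta=1$, so that $Q=P$. Discrepancies can then disappear only at harvests, through the term $\min(h_t,k_t)$ in Lemma \ref{lem:key}. We allow an arbitrary measurable ranking function $f:E\to\R$, and define the threshold rules and $S^*$ from it as before. The conditions below say that any stand can become ripe, and that a ripe stand which is left standing can remain ripe.

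\begin{assumption}\label{ass:S}
The reward $g$ is bounded, and some rule $A=A_{w,q}$ has a stationary law $\mu$ with harvest probability $\alpha$. There are $\ell\in\N$ and $\eta\in(0,1)$ such that the uncontrolled marked chain
\begin{enumerate}[(a)]
\item visits $A$ at one of the times $0,\dots,\ell$ with probability at least $\eta$, from every starting point;
\item is in $A$ at time $1$ with probability at least $\eta$, from every starting point in $A$.
\end{enumerate}
\end{assumption}

\begin{thm}\label{thm:nofire}
Under Assumption \ref{ass:S} there are $C<\infty$ and $\vartheta<1$, depending only on $\ell$ and $\eta$, such that for all initial states and all $t$, $B$ and $z\ge0$,
\begin{equation}\label{eq:conc2}
\Pro\big(|n_t(B)-N\mu(B)|\ge C\vartheta^tN+z\big)\le2e^{-z^2/(CN)}.
\end{equation}
Moreover,
\[
J^{S^*}\ge N\int_Ag(x)\,\mu(dx)\,du-C\|g\|_\infty\sqrt N .
\]
\end{thm}

If $f$ is Whittle's index, the rule $A$ is optimal for a single stand at the price $w$. The first term on the right is then the Lagrangian upper bound for \eqref{eq:ICP}, so $S^*$ is asymptotically optimal. We carry this out for finite chains in Subsection \ref{subsec:finite}.

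\begin{proof}
Use the coupling of Subsection \ref{subsec:coupling}; now $D_{t+1}=D'_t$. Call a random variable $\zeta\ge0$ an \emph{error} if $\|\zeta\|_p\le C\sqrt{pN}$ for all $p\ge1$, with $C$ depending only on $\ell$ and $\eta$. Write $U\lesssim U'$ if $U\le U'+\zeta$ for some error $\zeta$. By Hoeffding's inequality, $\xi_t$ is an error. So is the deviation from its conditional mean of any sum of at most $N$ conditionally independent indicators.

Before the harvest in season $t$, let $p_t$ be the number of unmatched real stands in $A$. Let $e_t$ be the number of unmatched real stands that are harvested although they are outside $A$. Recall that $k_t$ counts the unmatched ideal stands in $A$, and put $d_t=\min(h_t,k_t)$. We claim that
\begin{align}
&D_{t+1}\lesssim D_t-d_t,\label{eq:a}\\
&\min(p_t,k_t)\lesssim d_t,\qquad e_t\lesssim d_t,\label{eq:b}\\
&\eta(p_t-d_t)\lesssim p_{t+1},\label{eq:c}\\
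&\eta D_t\lesssim\sum_{s=t}^{t+\ell}(p_s+e_s),\qquad\eta D_t\lesssim\sum_{s=t}^{t+\ell}k_s.\label{eq:d}
\end{align}

The first inequality is Lemma \ref{lem:key}. There are $Z_t-k_t+p_t$ real stands in $A$. The number $r_t$ of them left standing therefore satisfies
\begin{equation}\label{eq:r}
|r_t-(p_t-k_t)^+|\le\xi_t .
\end{equation}
Hence $h_t\ge p_t-r_t\ge\min(p_t,k_t)-\xi_t$, which gives the first part of \eqref{eq:b}. If $e_t>0$, all $Z_t-k_t$ matched real stands in $A$ are harvested. Then $Z_t-k_t+h_t\le M$, so $e_t\le h_t\le d_t+\xi_t$. This is the second part.

The $r_t$ real stands left standing in $A$ are unmatched after the harvest, because the ideal forest harvests all of $A$. By (b), each of them is in $A$ in the next season with probability at least $\eta$, independently of the others. Together with \eqref{eq:r} and \eqref{eq:b}, this proves \eqref{eq:c}.

An unmatched stand remains unmatched, and moves according to $P$, until it is harvested. We may therefore generate its motion from a path of the uncontrolled marked chain. For the $D_t$ unmatched real stands these paths are conditionally independent given the situation in season $t$. By (a), the number of paths that visit $A$ by season $t+\ell$ is at least $\eta D_t$, up to an error. The stand belonging to such a path either reaches $A$ unmatched, and is counted in some $p_s$, or is harvested earlier outside $A$, and is counted in some $e_s$. For the ideal stands only the first alternative can occur. This proves \eqref{eq:d}.

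Now fix $t$ and write
\[
\Sigma=\sum_{s=t}^{t+2\ell}d_s,\qquad D^*=D_{t+2\ell+1},\qquad\delta=\frac{\eta^{2\ell+1}}{\ell+1}.
\]
We will use the inequalities above at random seasons between $t$ and $t+2\ell$. This is legitimate, since the sum of all the errors in this window is again an error.

By \eqref{eq:d} and \eqref{eq:b}, there is $s_1\in[t,t+\ell]$ with $(\eta D_t-\Sigma)/(\ell+1)\lesssim p_{s_1}$. Iterating \eqref{eq:c} from $s_1$ gives
\[
\delta D_t-2\Sigma\lesssim p_s\qquad\text{for all }s\in[t+\ell,t+2\ell].
\]
By \eqref{eq:d} applied in season $t+\ell$, there is $s_2$ in this interval with $\delta D_{t+\ell}\lesssim k_{s_2}$. By \eqref{eq:a}, we have $D^*\lesssim D_t$ and $D^*\lesssim D_{t+\ell}$. Thus \eqref{eq:b} yields
\[
\delta D^*-2\Sigma\lesssim\min(p_{s_2},k_{s_2})\lesssim\Sigma,
\]
that is, $\delta D^*/3\lesssim\Sigma$. Since also $D^*\lesssim D_t-\Sigma$ by \eqref{eq:a}, we arrive at
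\[
(1+\delta/3)\,D_{t+2\ell+1}\lesssim D_t .
\]
Iterate this, using Minkowski's inequality for the errors and \eqref{eq:a} for the intermediate seasons. The result is $D_t\lesssim C\vartheta^tN$, uniformly in $t$.

It follows that $|n_t(B)-N\mu(B)|\lesssim C\vartheta^tN$. The moment bounds that define an error imply a Gaussian tail, which gives \eqref{eq:conc2}. Finally, at least $\min(M,Z_t)-D_t$ matched pairs are harvested in both forests. The rewards of the two forests in season $t$ therefore differ by at most $2\|g\|_\infty(D_t+\xi_t)$. Taking expectations proves the second assertion.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{L\'evy processes in any dimension}

Let $X$ be a L\'evy process in $\R^d$, observed at integer times. The coordinates may describe, for instance, the volume and the quality of a stand. Take $\beta<1$, $x_0=0$ and $\varphi=P(0,\cdot)$, so that a destroyed stand grows again from the base state. No shape condition is imposed on the reward, and none is needed on the harvest region.

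\begin{proposition}\label{prop:levy}
Suppose that $X_1$ has a continuous, strictly positive density under $\Pro_0$. Let $g\in C^1(\R^d)$ satisfy $|g(x)|+|\nabla g(x)|\le C(1+|x|)^m$ for some $m\ge1$ with $\E_0|X_1|^{2m}<\infty$. Then $\sup_N\Delta_N<\infty$ for every $\alpha$.
\end{proposition}

\begin{proof}
Assumption \ref{ass:V} holds with $V(x)=C'(K+|x|)^{2m}$ for large $C'$ and $K$, because $PV/V\le\E_0(1+|X_1|/K)^{2m}$, which tends to $1$ as $K\to\infty$. The estimate
\[
|v_c(x)-v_c(y)|\le\sum_n\beta^n\,\E_0|g(x+X_n)-g(y+X_n)|
\]
shows that $a_c$ is locally Lipschitz, uniformly in $c$. For $c=-f(x)$, Lemma \ref{lem:rep}(i) gives $(1-\beta)|f(y)-f(x)|\le|a_c(y)-a_c(x)|$. So $f$ is locally Lipschitz. The law $\mu$ is absolutely continuous, and $\mu\ge(1-\beta)\varphi$, so its density is bounded away from zero on compact sets.

We check the condition in Theorem \ref{thm:main}(ii) for $y=w-\delta<w$. If $f\ge w$ everywhere, then $F(y)=1$ and there is nothing to prove. Otherwise $f<w-\delta_0$ on some ball, for some $\delta_0>0$. The set $\{f\ge w\}$ has positive Lebesgue measure, since $\mu(f\ge w)\ge\alpha$. So it has a bounded subset $G$ of positive measure that is mapped into this ball by a translation $x\mapsto x+e$.

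Let $\delta<\delta_0$ and $x\in G$. Along the segment $x+se$, $0\le s\le1$, the function $f$ passes from at least $w$ to below $w-\delta$. By the Lipschitz property, the set of $s$ with $w-\delta<f(x+se)<w$ has measure at least $c\delta$, uniformly in $x$. Integrating over $x\in G$, we find that $\{w-\delta<f<w\}$ has Lebesgue measure at least $c\delta|G|$ inside a fixed compact set. Hence
\[
F(w-\delta)-\alpha\ge\mu(w-\delta<f<w)\ge\kappa\delta .
\]
The case $y>w$ is symmetric, using $\mu(f\le w)\ge1-\alpha$.
\end{proof}

For the reward $g(x)=e^{bx}-k$ on the line, with $b>0$, considered by \citet{CS}, assume $\beta\E_0e^{2bX_1}<1$. Then $V=C(1+e^{2bx})$ satisfies Assumption \ref{ass:V}. Uniqueness in Lemma \ref{lem:rep} gives
\[
f(x)=\frac{e^{bx}}{\E_0\exp(b\max_{n\le T}X_n)}-k .
\]
So $S^*$ cuts the $M$ largest stands. Since $f$ is smooth, the preceding proof again gives a bounded loss.

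\subsection{Finite chains}\label{subsec:finite}

The next result concerns the finite-state, undiscounted setting in which the conjecture is usually studied.

\begin{proposition}
Let $\beta=1$, let $E$ be finite, and let $P$ be irreducible with $P(x,x)>0$ for all $x$. For every reward $g$, Whittle's index exists, and his rule loses at most $C\sqrt N$ per season against the optimum. For all but finitely many $\alpha$ it loses at most $Ce^{-cN}$.
\end{proposition}

\begin{proof}
For $\rho>0$ let $u_\rho(x)=\sup_\tau\E_x(g(X_\tau)-\rho\tau)$, and put $u_0=\max g$. Then $u_\rho=\max(g,Pu_\rho-\rho)$. Moreover, $u_\rho$ is non-increasing and continuous in $\rho\ge0$; continuity at zero follows from irreducibility.

So $a_\rho(x)=g(x)+\rho-Pu_\rho(x)$ increases strictly and continuously in $\rho$, from $a_0(x)\le0$ to infinity. Denote its zero by $-f(x)$. With $\lambda(\rho)=Pu_\rho(x_0)-\rho$, the identities \eqref{eq:bellman} hold for $u_\rho$ and $a_\rho$. The price $\lambda(\rho)$ decreases strictly from $\max g$ to $-\infty$, and at higher prices one never harvests. Hence Whittle's index is $\lambda(-f(x))$, a strictly increasing function of $f(x)$.

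Each nonempty threshold rule has a unique stationary law, with harvest probability $1/\E_{x_0}\tau^+$. As the set $A_{w,q}$ grows, this probability moves continuously from $0$ to $1$. So it equals $\alpha$ for some value $w$ of $f$ and some $q<1$. Condition (a) of Assumption \ref{ass:S} follows from irreducibility, and (b) from the positive diagonal.

The function $a_{-w}$ has the sign of $f-w$. As $E$ is finite, $|a_{-w}|\le C|f-w|$. The proofs of Theorem \ref{thm:ver} and of parts (i) and (iii) of Theorem \ref{thm:main} therefore apply, with \eqref{eq:conc2} in place of Proposition \ref{prop:conc}. The condition in (iii) can fail only if $q=0$ or $\mu(f=w)=0$. In either case $\alpha$ is the harvest probability of the rule $A_{w,0}$, and there are finitely many such rules.
\end{proof}

\subsection{Sharpness and stands of different types}

As bounds on $\ov J-J^{S^*}$, the orders in Theorem \ref{thm:main}(i) and (ii) cannot be improved. To see this, take $P(x,\cdot)=\varphi$ for all $x$. The states are then independent from season to season, and $S^*$ collects the $M$ largest rewards. If $g$ is uniform on $[0,1]$ under $\varphi$, then
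\[\Delta_N=\frac{M(N-M)}{2N(N+1)}\longrightarrow\frac{\alpha(1-\alpha)}2 .\]
If $g$ takes the values $1$ and $0$ with probabilities $\alpha$ and $1-\alpha$, then $\Delta_N=\E(M-Z_0)^+$, which is of order $\sqrt N$.

Lemma \ref{lem:key} uses that all harvested stands can be matched with each other. This fails for stands of different types, and so can the conclusion. Let $\beta=1$, and let the state be the age, which increases by one per season up to the value $3$ and is reset to $0$ by a harvest. Take $M$ stands of each of three types, where $M$ is a multiple of $6$, with rewards
\[
g_1(x)=\min(x,3),\qquad g_2(x)=\min(x,2),\qquad g_3(x)=\tfrac13\min(x,3).
\]
Comparing the average rewards $(g_j(x)-\lambda)/x$ of the possible rotation periods shows that Whittle's indices are
\[
W_1=3\cdot1_{\{x\ge3\}},\qquad W_2=2\cdot1_{\{x\ge2\}},\qquad W_3=1_{\{x\ge3\}}.
\]
Each type on its own satisfies Assumption \ref{ass:S}.

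Start the three types at the ages $(3,2,1)$ and harvest the $M$ stands with the highest index. The ages run through $(3,2,1)$, $(1,3,2)$, $(2,1,3)$ forever, and the average reward is $2M$. On the other hand, staggered rotations with periods $3$, $2$ and $6$ also use exactly $M$ harvests per season, and they earn $13M/6$. The common ranking thus loses a fixed fraction of the optimum.

Dividing the quota avoids this difficulty. Consider $m$ types with $N_j$ stands, $\beta_j<1$ and bounded rewards. For $0\le y\le N_j$ put
\[
\ov J_j(y)=\min\big\{N_j\rho_j(c)+y\lambda_j(c):\ \inf f_j\le-c\le\sup f_j\big\}.
\]
These functions are Lipschitz, with constants independent of $N_j$. The proof of Theorem \ref{thm:ver}, applied to each type, shows that no strategy earns more than the maximum of $\sum_j\ov J_j(y_j)$ subject to $\sum_jy_j=M$.

Round a maximizer to integers $M_j$ with sum $M$, and use the index strategy with quota $M_j$ within type $j$. By \eqref{eq:explicit}, type $j$ then earns at least $\ov J_j(M_j)-C\sqrt{N_j}$. If $M_j$ is $0$ or $N_j$, it earns $\ov J_j(M_j)$ exactly, by taking $-c=\sup f_j$ or $-c=\inf f_j$. The total loss is therefore at most $C\sum_j(1+\sqrt{N_j})$, which is $O(\sqrt N)$ for a fixed number of types.

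\end{document}
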